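\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Kc}{K_C}
\newcommand{\Oc}{\mathcal{O}_C}
\newcommand{\bv}{B^k_{n,e}(V)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Smoothness of twisted Brill--Noether loci on an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Twisted Brill--Noether loci, Petri trace map, stability}
\subjclass[2020]{14H60 (14H51)}

\begin{document}

\begin{abstract}
Let $V$ be a general stable bundle on a curve $C$. Hitching, Hoff and Newstead gave numerical conditions under which, for $C$ general, the locus of stable bundles $E$ with $h^0(V\otimes E)\ge k$ has a generically smooth component of the expected dimension. We give a short, self-contained proof of their theorem, valid for every smooth curve. The Petri trace map is computed for one explicit pair $(V,E)$ in which $E$ is a sum of line bundles, and the result shows that the pair can be deformed to a stable pair without losing sections.
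\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a smooth projective curve $C$ of genus $g\ge2$. Classical Brill--Noether theory describes the line bundles on $C$ of given degree having at least $k$ independent sections. The same question can be asked in the moduli space $U(n,e)$ of stable bundles of rank $n$ and degree $e$, and also after tensoring with a fixed bundle $V$ of rank $r$ and degree $d$. This leads to the \textsl{twisted Brill--Noether locus}
\[ \bv \ = \ \{E\in U(n,e) : h^0(V\otimes E)\ge k\}. \]
It is a determinantal scheme. Writing $\chi:=\chi(V\otimes E)=re+nd-rn(g-1)$, its expected dimension for $k\ge\chi$ is
\[ \rho^k_{n,e}(V) \ = \ n^2(g-1)+1-k(k-\chi). \]

Hitching, Hoff and Newstead \cite{HHN} began the systematic study of these loci for $n>1$. The aim of this note is a simpler proof of their main theorem, in the following form.

\begin{theorem}\label{main}
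Let $C$ be any smooth projective curve of genus $g$, and let $r$, $k_0$, $n$, $k$ be positive integers with $rk_0<g$. Let $d$, $e_0$, $e$ be integers such that
\[ d+re_0=r(g-2)+k_0, \qquad ne_0<e\le n(e_0+1), \qquad \chi\le k\le nk_0 . \]
If $V\in U(r,d)$ is general, then $\bv$ has a generically smooth component of dimension $\rho^k_{n,e}(V)$.
\end{theorem}

For general $C$ this is \cite[Theorem 1.2]{HHN}. The hypothesis there is that $k_0=l-m$, where $l=\lfloor g/r\rfloor$ and $0\le m\le l-1$, and where $r\nmid g$ if $m=0$. This says exactly that $k_0\ge1$ and $rk_0<g$.

In \S\ref{back} we discuss earlier work, and in \S\ref{prelim} we recall the local equations of $\bv$. The main point is in \S\ref{stab}: the image of the Petri trace map at a possibly unstable bundle $E$ can certify that $E$ deforms to a stable bundle with no loss of sections. In \S\ref{constr} we write down one special bundle $W$ of rank $r$. In \S\ref{smooth} we pair $W$ with $\Oc(p)^{\oplus e}\oplus\Oc^{\oplus(n-e)}$, where the criterion amounts to counting the entries of a matrix, and deduce Theorem \ref{main}.

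\subsection*{Notation:}
The ground field $\K$ is algebraically closed and has characteristic zero. All cohomology is taken on $C$, and $\Kc$ is the canonical bundle. For a family of bundles $\cE\to T\times C$, we write $\cE_t$ for the member at $t$, and $\kappa\colon T_tT\to H^1(\End\cE_t)$ for the Kodaira--Spencer map.

\section{Background}\label{back}

For $r=1$ the loci are the usual higher rank Brill--Noether loci. Their nonemptiness in a wide range is due to Teixidor i Bigas \cite{TiB91} and Mercat \cite{Mer}, and generically smooth components on a general curve are obtained by degeneration in \cite{CLT}. For further nonempty twisted loci, many with negative expected dimension, see \cite{BPN1,BPN2}.

The proof in \cite{HHN} starts from a general $V$, and takes for $E$ an elementary transformation of a sum of $n$ general points of $B^{k_0}_{1,e_0}(V)$. To control these points, it uses Teixidor i Bigas's Petri theorem for a general bundle on a general curve \cite{TiB14}, which is proved with limit linear series. It also uses the existence, connectedness and irreducibility theorems of Ghione, Lazarsfeld and Hirschowitz collected in \cite[Theorem 2.1]{HHN}, and a further irreducibility theorem \cite[Theorem 4.3]{HHN}. Stability comes from Mercat's theorem on elementary transformations \cite[Th\'eor\`eme A.5]{Mer}. None of these results is used here. We need only Riemann--Roch, Serre duality, generic smoothness and the basic theory of families of bundles and Quot schemes.

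Several ideas are borrowed. The bundle in \S\ref{constr} is an explicit member of the family of elementary transformations constructed in \cite[\S6]{HHN}, and the use of the rank stratification to lower $k$ follows \cite[\S3.5]{HHN}. Sums of line bundles of two consecutive degrees serve as test objects in \cite[\S7]{HHN} and, on elliptic curves, in \cite{CLT}. Proving generic stability by obstructing a destabilising subsheaf is a well-known method; see for instance \cite{DLP,BHH}. The dual description of the obstruction by nilpotent Higgs fields goes back to Laumon \cite{Lau}. What we add is to compare these Higgs fields with the image of the Petri trace map, and to make the comparison at a split bundle.

\section{Preliminaries on families and the Petri trace map}\label{prelim}

The material in this section is standard; compare \cite[Chapter IV]{ACGH} and \cite[\S3]{HHN}.

\subsection{Families}\label{families}
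Call a family $\cE\to T\times C$ \textsl{complete} if $T$ is smooth and $\kappa$ is surjective at every point. We use three facts.
\begin{enumerate}
\item[(F1)] Every bundle $E$ belongs to a complete family. One takes a neighbourhood of $H^0(E(D))\otimes\Oc(-D)\to E$ in the Quot scheme, for $\deg D\gg0$.
\item[(F2)] Some \'etale cover of $U(n,e)$ carries a universal family \cite[Proposition 2.4]{NR}. This family is complete.
\item[(F3)] Every bundle of rank $r$ and degree $d$ belongs to a family, with smooth irreducible base, which also contains all the bundles in $U(r,d)$. Indeed, after a common twist all these bundles are globally generated, hence are extensions of a line bundle of positive degree by $\Oc^{\oplus(r-1)}$. Such extensions are parametrised by a vector bundle over a Picard variety.
\end{enumerate}

\subsection{The Petri trace map}
For any bundles $V$ and $E$, contraction of $V$ with $V^*$ defines the \textsl{Petri trace map}
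\[ \mu_{V,E}\colon H^0(V\otimes E)\otimes H^0(\Kc\otimes E^*\otimes V^*) \ \to \ H^0(\Kc\otimes\End E). \]
We denote its image by $N(V,E)$. Under Serre duality, its transpose is the cup product map
\[ {}^t\mu_{V,E}\colon H^1(\End E)\ \to\ \Hom\bigl(H^0(V\otimes E),H^1(V\otimes E)\bigr). \]

\subsection{Local equations}
Let $\cV\to S\times C$ and $\cE\to T\times C$ be families, with $S$ smooth and $\cE$ complete. Fix $(s_0,t_0)\in S\times T$, and put
\[ a=h^0(\cV_{s_0}\otimes\cE_{t_0}),\qquad b=h^1(\cV_{s_0}\otimes\cE_{t_0}),\qquad M=\Hom(\K^a,\K^b). \]
Let $M_k\subseteq M$ be the determinantal scheme of maps with kernel of dimension at least $k$. For $\max(0,a-b)\le k\le a$, the stratum $M_k\setminus M_{k+1}$ is nonempty, smooth of codimension $k(k-a+b)$, and invariant under nonzero scalars.

\begin{lemma}\label{local}
There are a neighbourhood $\Omega$ of $(s_0,t_0)$ and a morphism $\gamma\colon\Omega\to M$, vanishing at $(s_0,t_0)$, with the following properties.
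\begin{enumerate}
\item The complex $\gamma\colon\cO_\Omega^{a}\to\cO_\Omega^{b}$ computes the cohomology of the bundles $\cV_s\otimes\cE_t$, compatibly with base change. In particular, the determinantal scheme where $h^0\ge k$ is $\gamma^{-1}(M_k)$.
\item If $\gamma(s,t)=0$, then the differential of $\gamma_s:=\gamma(s,\cdot)$ at $t$ is, up to sign, ${}^t\mu_{\cV_s,\cE_t}\circ\kappa$. Hence $\gamma_s$ is smooth at $t$ if and only if $\mu_{\cV_s,\cE_t}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The cohomology is computed locally by a two-term complex of free modules. Splitting off a maximal block which is invertible at $(s_0,t_0)$ gives (1). If $\gamma(s,t)=0$, then on the copy of $\operatorname{Spec}\K[\epsilon]$ given by $v\in T_tT$, the differential of the complex is $\epsilon\, d\gamma_s(v)$. Thus $d\gamma_s(v)$ is the coboundary map of the corresponding self-extension of $\cV_s\otimes\cE_t$, which is cup product with $\kappa(v)$. The last assertion follows because $\kappa$ is surjective.
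\end{proof}

\section{A stability criterion}\label{stab}

Let $E$ be a bundle of rank $n$ and degree $e$, and $F\subset E$ a subsheaf, not necessarily saturated, of rank $n'$ and degree $e'$. We call $F$ \textsl{destabilising} if $0<n'<n$ and $ne'-n'e\ge0$. Set
\[ H(F) \ := \ \Hom(E/F,\Kc\otimes F) \ \subseteq \ H^0(\Kc\otimes\End E). \]
This is the space of maps $E\to\Kc\otimes E$ which vanish on $F$ and take values in $\Kc\otimes F$. The inclusion is Serre dual to the natural map
\begin{equation}\label{obs} H^1(\End E)\ \to\ \Ext^1(F,E/F), \end{equation}
and Riemann--Roch gives
\begin{equation}\label{RR} \dim H(F)\ \ge\ -\chi\bigl(F^*\otimes (E/F)\bigr)\ =\ n'(n-n')(g-1)+ne'-n'e . \end{equation}

\begin{proposition}\label{criterion}
Let $V$ and $E$ be bundles with $\mu_{V,E}$ injective. Suppose that every destabilising subsheaf $F\subset E$ satisfies
\begin{equation}\label{crit} \dim\bigl(N(V,E)\cap H(F)\bigr)\ <\ n'(n-n')(g-1)+ne'-n'e . \end{equation}
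Then there is a stable bundle $G\in U(n,e)$ with $h^0(V\otimes G)=h^0(V\otimes E)$ and $\mu_{V,G}$ injective.
\end{proposition}

\begin{proof}
Take a complete family $\cE\to T\times C$ with $\cE_{t_0}=E$, and apply Lemma \ref{local} with $S$ a point. After shrinking $T$, the map $\gamma\colon T\to M$ is smooth, and $B:=\gamma^{-1}(0)$ is smooth and irreducible. For $t\in B$ we have $h^0(V\otimes\cE_t)=h^0(V\otimes E)$, and the maps $\mu_{V,\cE_t}$ form an algebraic family of injections with fixed source $M^*$. Write $N_t$ for their images. By Lemma \ref{local}(2) and the surjectivity of $\kappa$,
\[ \kappa(T_tB)\ =\ N_t^\perp\ \subseteq\ H^1(\End\cE_t). \]

Suppose that no $\cE_t$ with $t\in B$ is stable. The destabilising subsheaves of these bundles have finitely many ranks and degrees, so they are parametrised by a relative Quot scheme which is projective over $B$. Some irreducible component $Q$ of it, taken with reduced structure, therefore maps onto $B$. For $q\in Q$ over $t$, let $F_q\subset\cE_t$ be the corresponding subsheaf.

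By generic smoothness, $T_qQ\to T_tB$ is surjective for general $q$. So $F_q$ extends to every first-order deformation of $\cE_t$ with class in $N_t^\perp$. The restriction of such a class to $\Ext^1(F_q,\cE_t)$ then comes from $\Ext^1(F_q,F_q)$, so the class is killed by \eqref{obs}. Dually,
\[ H(F_q)\ \subseteq\ N_t . \]
By \eqref{RR}, for general $q$ we obtain
\begin{equation}\label{big} \dim\bigl(N_t\cap H(F_q)\bigr)\ \ge\ n'(n-n')(g-1)+ne'-n'e . \end{equation}

The left side is upper semicontinuous on $Q$. Indeed, $N_t\cap H(F_q)$ consists of those $\phi\in N_t\cong M^*$ for which the induced maps $F_q\to\Kc\otimes\cE_t$ and $\cE_t\to\Kc\otimes(\cE_t/F_q)$ vanish. This can be tested on global sections after a fixed large twist, and by flatness these spaces of sections form vector bundles on $Q$. So $N_t\cap H(F_q)$ is the kernel at $q$ of a map of vector bundles.

Thus \eqref{big} holds for every $q\in Q$. Taking $q$ over $t_0$ contradicts \eqref{crit}.
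\end{proof}

\section{A bundle with injective Petri trace map}\label{constr}

\begin{lemma}\label{W}
Let $r,k_0\ge1$ with $rk_0\le g$. There are a bundle $W$ of rank $r$ and degree $r(g-2)+k_0$ and a point $p\in C$ such that $\mu_{W,\Oc}$ is injective and
\[ h^0(W)=h^0(W(p))=k_0,\qquad h^1(W)=r. \]
\end{lemma}

\begin{proof}
Let $D$ be a sum of $g$ general points, so that $H^0(\Kc)\to\Kc|_D$ is an isomorphism. Choose disjoint subdivisors $D_1,\dots,D_r$ of $D$, each of degree $k_0$, and put
\[ L_i=\Kc(D_i-D)\subseteq\Kc,\qquad A_i=H^0(L_i)\subseteq H^0(\Kc). \]
Restriction to $D$ identifies $A_i$ with $\Kc|_{D_i}$. Hence the $A_i$ have dimension $k_0$ and their sum is direct. Let $Y$ be a sum of $k_0$ further general points, so that each restriction $A_i\to\Kc|_Y$ is an isomorphism. Define $W$ as the subsheaf
\[ W\ =\ \Bigl\{(\omega_1,\dots,\omega_r)\in\bigoplus_{i=1}^r L_i\ :\ \omega_1|_Y=\dots=\omega_r|_Y\Bigr\}. \]
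Its degree is $r(g-2+k_0)-(r-1)k_0=r(g-2)+k_0$, so $\chi(W)=k_0-r$.

By the choice of $Y$, the $i$th projection $\pi_i\colon W\to\Kc$ maps $H^0(W)$ isomorphically onto $A_i$. So $h^0(W)=k_0$ and $h^1(W)=r$. Take any $p$ outside $D+Y$. Then $(\pi_1,\dots,\pi_r)\colon W\to\Kc^{\oplus r}$ is an isomorphism at $p$, so no nontrivial linear combination of the $\pi_i$ vanishes at $p$. It follows that the $\pi_i$ are a basis of $H^0(\Kc\otimes W^*)$ and that $h^1(W(p))=0$, whence $h^0(W(p))=k_0$. Finally, $\mu_{W,\Oc}$ maps $H^0(W)\otimes\pi_i$ isomorphically onto $A_i$, and is therefore injective.
\end{proof}

\section{Smoothness of $\bv$}\label{smooth}

We first find a stable partner for $W$, and then deform $W$ to a general stable bundle.

\begin{proposition}\label{pair}
Let $W$ be as in Lemma \ref{W}, with $rk_0<g$. For $1\le e\le n$, there exists $G\in U(n,e)$ with $h^0(W\otimes G)=nk_0$ and $\mu_{W,G}$ injective.
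\end{proposition}

\begin{proof}
Put $A=N(W,\Oc)\subset H^0(\Kc)$, so that $\dim A=rk_0\le g-1$.

\smallskip
\emph{Suppose first that $n$ and $e$ are coprime.} We apply Proposition \ref{criterion} to
\[ E\ =\ \Oc(p)^{\oplus e}\oplus\Oc^{\oplus(n-e)}. \]
The inclusion $\Oc^{\oplus n}\subset E$ gives
\[ H^0(W\otimes E)=H^0(W)^{\oplus n},\qquad H^0(\Kc\otimes E^*\otimes W^*)\subseteq H^0(\Kc\otimes W^*)^{\oplus n}, \]
and lets us write sections of $\Kc\otimes\End E$ as $n\times n$ matrices of rational differentials. In these terms, $\mu_{W,E}$ is a restriction of the direct sum of $n^2$ copies of $\mu_{W,\Oc}$, one for each matrix entry. Hence it is injective, and every matrix in $N(W,E)$ has its entries in $A$.

Let $F\subset E$ be destabilising, of rank $n'$ and degree $e'$. Choose a set $I$ of $n'$ coordinates onto which $F$ projects isomorphically at the generic point of $C$. There the standard basis vectors $u_j$ with $j\notin I$ span a complement of $F$. An element $\phi\in H(F)$ kills $F$, so it is determined by the $\phi(u_j)$ with $j\notin I$. These lie in $\Kc\otimes F$, so they are determined by their coordinates in $I$. Thus $\phi$ is determined by the $n'(n-n')$ entries $\phi_{ij}$ with $i\in I$ and $j\notin I$, and
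\[ \dim\bigl(N(W,E)\cap H(F)\bigr)\ \le\ n'(n-n')\dim A\ \le\ n'(n-n')(g-1). \]
By coprimality $ne'-n'e>0$, so \eqref{crit} holds.

\smallskip
\emph{In general}, write $(n,e)=(cn_1,ce_1)$ with $n_1$ and $e_1$ coprime, and let $G_1\in U(n_1,e_1)$ be the bundle just obtained. Riemann--Roch gives $h^1(W\otimes G_1)=r(n_1-e_1)$. As $e_1\ge1$,
\[ \dim N(W,G_1)\ =\ n_1(n_1-e_1)\,rk_0\ <\ n_1^2(g-1). \]
We apply Proposition \ref{criterion} to $E=G_1\otimes\K^c$, which has $h^0(W\otimes E)=nk_0$. The map $\mu_{W,E}$ is the direct sum of $c^2$ copies of $\mu_{W,G_1}$, so it is injective with image $N(W,G_1)\otimes\End(\K^c)$. Since $G_1$ is stable, every destabilising subsheaf of $E$ has the form $F=G_1\otimes\Lambda$, for a subspace $\Lambda\subset\K^c$ of dimension $c'$ with $0<c'<c$. Then
\[ N(W,E)\cap H(F)\ =\ N(W,G_1)\otimes\Hom(\K^c/\Lambda,\Lambda) \]
has dimension less than $c'(c-c')n_1^2(g-1)=n'(n-n')(g-1)$. So \eqref{crit} holds again.
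\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $(V,E)$ by $(V\otimes L,E\otimes L^{-1})$, where $L$ is a line bundle of degree $e_0$, we may assume that $e_0=0$. Take $W$ and $G$ as in Proposition \ref{pair}. Let $\cV\to S\times C$ be a family as in (F3) with $\cV_{s_0}=W$, and let $\cE\to T\times C$ be a universal family as in (F2) with $\cE_{t_0}=G$. Lemma \ref{local} provides $\gamma\colon\Omega\to M$, with $a=nk_0$ and $a-b=\chi$. Since $\mu_{W,G}$ is injective, the morphism
\[ \Omega\ \to\ S\times M,\qquad (s,t)\ \mapsto\ \bigl(s,\gamma(s,t)\bigr) \]
is smooth at $(s_0,t_0)$. Shrink $\Omega$ so that it is smooth everywhere. Its image is then open, and so contains $(s,0)$ for all $s$ in a neighbourhood of $s_0$. As $S$ is irreducible and parametrises all of $U(r,d)$, a general $V\in U(r,d)$ is isomorphic to $\cV_s$ for such an $s$.

For this $s$, the map $\gamma_s$ is smooth and its image is an open neighbourhood of $0\in M$. Since $\max(0,\chi)\le k\le nk_0$, the stratum $M_k\setminus M_{k+1}$ is nonempty. Being invariant under scaling, it meets this neighbourhood. Hence $\gamma_s^{-1}(M_k\setminus M_{k+1})$ is nonempty and smooth of codimension $k(k-\chi)$ in $T$. By Lemma \ref{local}(1), it is an open subscheme of the preimage of $\bv$ under the \'etale map $T\to U(n,e)$. So $\bv$ has a point at which it is smooth of dimension $\rho^k_{n,e}(V)$, and the component through that point is the one required.
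\end{proof}

\begin{remark}
The bundle $W$ is not required to be stable, and its Petri trace map is never needed for an arbitrary twist by a line bundle. The smoothness of $\Omega\to S\times M$ carries the conclusion from the single pair $(W,G)$ to a general $V$. This is why no generality assumption on $C$ enters.
\end{remark}

\end{document}
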